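\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Stable connecting solutions of the Painlev\'e model]{The stable connecting solutions of the Painlev\'e phase transition model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clerc, Kowalczyk and Smyrnelis found a solution of the generalized second Painlev\'e equation $\Delta y-x_1y-2y^3=0$ in $\R^2$ that changes phase across a single wall. We show that it belongs to an infinite dimensional family of stable solutions. There is a critical distance $d_*$ such that every finite or infinite system of parallel walls with gaps at least $d_*$ is realized by a stable solution, while no solution has just two walls at a smaller distance. Conversely, every stable solution has uniformly separated parallel walls, and these determine it up to sign when the gaps are large. Thus the rigidity of stable solutions of the Allen-Cahn equation fails for the Painlev\'e model already in the plane.
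\end{abstract}

\maketitle

\section{Stability in the Allen-Cahn and Painlev\'e phase transition models}

We normalize the Allen-Cahn equation as
\begin{equation}\label{ac}
\Delta u=2(u^3-u)\qquad\text{in }\R^n,
\end{equation}
so that the heteroclinic orbit joining the phases $\pm1$ is $\tanh$. De Giorgi's conjecture and its variants ask when a bounded solution has to be one of
\begin{equation}\label{flat}
u\equiv\pm1,\qquad u(x)=\tanh(e\cdot x-b),\quad |e|=1,\ b\in\R .
\end{equation}
For minimal solutions this is true when $n\le7$, by Savin \cite{savin}. For solutions that are only stable, the case $n=2$ goes back to \cite{gg,ac}. The case $n=3$ was settled recently in \cite{llwwww,cffs}, and the preprint \cite{oai} treats $n\le7$. In low dimensions, therefore, a stable solution of \eqref{ac} has at most one wall and is minimal.

The generalized second Painlev\'e equation
\begin{equation}\label{pain}
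\Delta y-x_1y-2y^3=0,\qquad (x_1,x_2)\in\R^2,
\end{equation}
is the Euler-Lagrange equation of $E(y)=\frac12\int(|Dy|^2+x_1y^2+y^4)$. Its potential has the two wells $\pm\sqrt{-x_1/2}$ when $x_1<0$. A solution is \emph{minimal} if no compactly supported perturbation lowers $E$. It is \emph{stable} in an open set $\Omega$ if
\[
\int |D\psi|^2+(x_1+6y^2)\psi^2\ge0\qquad\forall\psi\in C_0^1(\Omega),
\]
and we omit $\Omega$ when $\Omega=\R^2$. The pure phases are $\pm h(x_1)$, where $h$ is the Hastings-McLeod solution of $h''=x_1h+2h^3$. It is positive, $h'<0$, and
\begin{equation}\label{hm}
h\sim\Ai\ \text{ as }x_1\to\infty,\qquad h=\sqrt{|x_1|/2}\,\big(1+O(|x_1|^{-3})\big)\ \text{ as }x_1\to-\infty,
\end{equation}
where the second expansion may be differentiated (cf. \cite{hm,fikn}).

Clerc, Kowalczyk and Smyrnelis \cite[Theorem 1.1]{cks} constructed a solution $y_0$ of \eqref{pain} that is odd in $x_2$, satisfies $\partial_{x_2}y_0>0$, and tends to $\pm h$ as $x_2\to\pm\infty$. They showed that $y_0=O(\Ai(x_1))$ as $x_1\to\infty$. They also showed that $y_0/h\to\sgn x_2$ as $x_1\to-\infty$, with a transition layer given by the heteroclinic orbit. Sourdis \cite{sourdis} then proved that $y_0$ is minimal, and Smyrnelis \cite{smyr} constructed vortex solutions of the corresponding system. It is suggested in \cite{cks} that the solutions of the Painlev\'e P.D.E. are organized like those of \eqref{ac}. Our purpose is to construct connecting solutions with any number of prescribed walls, under an optimal separation condition, and to prove that all stable solutions have this form.

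Let $A\subset\R$ be locally finite, and let $\chi:\R\setminus A\to\{\pm1\}$ be locally constant and change sign at each point of $A$. We say that a solution $y$ has \emph{wall set} $A$ and \emph{phase} $\chi$ if, for every $\delta>0$,
\[
\lim_{x_1\to-\infty}\frac{y(x_1,x_2)}{h(x_1)}=\chi(x_2)\qquad\text{uniformly on }\{\dist(x_2,A)\ge\delta\}.
\]
For instance $y_0$ has wall set $\{0\}$. A set is \emph{$d$-separated} if its distinct points are at distance at least $d$.

\begin{theorem}\label{main}
There are constants $0<d_0\le d_*\le d_1<\infty$ such that the following statements hold for the entire solutions of \eqref{pain}.
\begin{itemize}
\item[(i)] Every $d_*$-separated set, finite or infinite, is the wall set of a stable solution.
\item[(ii)] If $0<d<d_*$, then no solution, stable or not, has wall set $\{0,d\}$.
\item[(iii)] Every stable solution $y$ has a wall set $A$, and $A$ is $d_0$-separated. For each $a\in A$ there is $b_a\in\R$ such that, locally uniformly in $z$,
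\[
\lim_{x_1\to-\infty}\frac{y\big(x_1,a+z/h(x_1)\big)}{h(x_1)}=\chi(a+0)\tanh(z-b_a).
\]
\item[(iv)] If $A$ is $d_1$-separated, then the stable solution with wall set $A$ is unique up to sign. Even without stability, the only solutions with wall set $\emptyset$ or $\{0\}$ are $\pm h$ and $\pm y_0$.
\item[(v)] A stable solution with at least two walls is not minimal.
\item[(vi)] If $y$ has a finite wall set and $\chi_\pm=\chi(\pm\infty)$, then, as $x_1\to\infty$ and uniformly in $x_2$,
\[
\frac{y(x_1,x_2)}{\Ai(x_1)}=\frac{\chi_++\chi_-}{2}+\frac{\chi_+-\chi_-}{2}\erf\Big(\frac{x_2}{2x_1^{1/4}}\Big)+o(1).
\]
\end{itemize}
\end{theorem}

The solution of \cite{cks} is the case $A=\{0\}$. For it, (iv) adds uniqueness and (vi) replaces the bound $O(\Ai)$ by an asymptotic formula. Property (ii) says that the constant in (i) is optimal. By (i) and (v), the analogy with \eqref{ac} breaks down for stable solutions. The same happens in every higher dimension, since stability is preserved when dummy variables are added. Taking for $A$ an arithmetic progression with a large step, we also obtain from (iv) stable sign changing solutions that are periodic in $x_2$.

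Property (iii) is the main analytic point. It assumes no bound on $y$, on its energy or on the number of its walls. It extends to solutions of finite Morse index, with a separation constant depending on the solution (cf. Theorem \ref{structure}). The closest result for \eqref{ac} is the theorem of Wang and Wei \cite{ww} that finite Morse index implies finitely many ends in the plane. From \cite{ww} we take the principle that stability bounds the interaction of neighboring layers, and hence their curvature. There, and in the Riemannian versions \cite{mant,cm}, the bound comes from a Toda system. We obtain it instead from an explicit test function and the deficit in Modica's inequality \cite{modica}. This deficit is also used in \cite{calib} to estimate the curvature of level sets for \eqref{ac}.

Theorem \ref{main} does not give the numerical value of $d_*$, and it leaves the following question open: does the wall set determine a stable solution, up to sign, also when some gaps are smaller than $d_1$?

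\section{Stable solutions of the weighted Allen-Cahn equation}

We set $t=-x_1$, work in the coordinates $(t,x_2)$, and denote $\mathrm{d}/\mathrm{d}t$ by a dot. Following \cite{lm,sourdis}, we consider the quotient $u=y/h$. It solves
\begin{equation}\label{wac}
\cL u:=h^{-4}\dv(h^2Du)=2(u^3-u).
\end{equation}
Here $\cL$ is the Laplacian associated with the metric $g=h^2(\mathrm{d}t^2+\mathrm{d}x_2^2)$ and the measure $\mathrm{d}m=h^4\,\mathrm{d}x=h^2\,\mathrm{dvol}_g$. The symbols $D$, $\dv$, $\Delta$ are Euclidean. Unless stated otherwise, $\nabla$ and all lengths and distances in the plane refer in this section to $g$. The function $\rho(t)=\int_{-\infty}^th$ satisfies $|\nabla\rho|=1$, and $\rho\asymp h^3\asymp t^{3/2}$ for large $t$.

Let $\cJ=\cL-(6u^2-2)$. If $y$ is stable in $\Omega$, then the test function $\psi=hq\eta$ gives
\begin{equation}\label{stab}
\int\eta^2q\,\cJ q\dd m\le\int q^2|\nabla\eta|^2\dd m
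\end{equation}
for every smooth $q$ and every Lipschitz $\eta$ with compact support in $\Omega$.

The \emph{weighted curvature} of a curve with Euclidean unit normal $\nu$ is $\cH=h^{-4}\dv(h^3\nu)$. Curves with $\cH=0$ are called \emph{weighted geodesics}. If $\alpha$ is the angle between a curve and the $t$-axis and $s$ is arclength, then
\begin{equation}\label{clairaut}
\Big|\frac{\mathrm{d}}{\mathrm{d}s}(h^3\sin\alpha)\Big|=h^3|\cH\cos\alpha|.
\end{equation}
Formally, this explains Theorem \ref{main}. A wall $x_2=f(t)$ behaves like a string with tension $h^3$, so the attraction of the other walls bends it at a rate $\dot f=O(h^{-3})$. Since $h^{-3}$ is integrable at $+\infty$, the wall can be held in place from infinity. For \eqref{ac} the tension is constant and this is impossible. The rigorous statement is the following.

\begin{theorem}\label{structure}
For every $\tau\in\R$ there are positive constants $T,C,c,d$ with the following property. Every entire solution $y$ of \eqref{pain} that is stable in $\{t>\tau\}$ has a $d$-separated wall set $A$, and
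\begin{equation}\label{unif}
|u-\chi|+|\nabla u|\le Ce^{-ch\min\{1,\,\dist(x_2,A)\}}\qquad\text{for }t\ge T,\ x_2\notin A.
\end{equation}
Moreover, for each $a\in A$ there is $b_a\in[-C,C]$ such that
\begin{equation}\label{profile}
u\Big(t+\frac{s}{h(t)},\,a+\frac{z}{h(t)}\Big)\to\chi(a+0)\tanh(z-b_a)\quad\text{in }C^2_{\mathrm{loc}}(\R^2)\text{ as }t\to\infty,
\end{equation}
uniformly with respect to $y$ and $a$.
\end{theorem}

We begin with two bounds that do not involve stability. The positivity of $x_1+6h^2$ is known (cf. \cite{gp}), and we include a short proof.

\begin{lemma}\label{basic}
There are $\kappa\in(0,1)$ and $c>0$ such that $x_1+6\kappa^2h^2\ge c$ on $\R$. Every entire solution of \eqref{pain} other than $\pm h$ satisfies $|y|<h$.
\end{lemma}

\begin{proof}
On $[0,\infty)$ the Wronskian $h'\Ai-h\Ai'$ increases to $0$, so $h/\Ai$ decreases to $1$. Thus $6h(0)^2\ge6\Ai(0)^2>3/4$, and $6h^2>t$ for $t\le3/4$. Let $v=h/\sqrt t$ for $t>0$, and suppose that $\inf v^2\le1/6$. Since $v^2\to1/2$ as $t\to\infty$, the infimum is attained at some $t>3/4$. At that point
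\[
t^{3/2}v(2v^2-1)=\ddot h\ge-\tfrac14t^{-3/2}v,
\]
so that $2v^2>11/27$, a contradiction. Hence $x_1+6h^2>0$. By \eqref{hm} it is at least $c(1+|x_1|)$, and the first claim follows.

By Kato's inequality, $\psi=(y-h)^+$ satisfies $\Delta\psi\ge(x_1+6h^2+2\psi^2)\psi\ge2\psi^3$. Comparison with the Keller-Osserman barriers $CR/(R^2-|x|^2)$, with $R\to\infty$, gives $\psi=0$. The same applies to $-y$, and the strong maximum principle concludes the proof.
\end{proof}

In particular, the set of entire solutions is compact in $C^\infty_{\mathrm{loc}}(\R^2)$. For the rest of this section $y\ne\pm h$ is stable in $\{t>\tau\}$, and we work where $\rho$ is large. Unless stated otherwise, constants and thresholds do not depend on $y$. We put
\[
Z=\{u=0\},\qquad u=\tanh p,\qquad\phi=1-u^2,\qquad S=\phi\,(1-|\nabla p|^2),\qquad\sigma=S+\rho^{-2}.
\]

After a dilation by $h(x)$, the operator $\cL$ is uniformly elliptic with bounded coefficients on $B_r(x)$ for $r\le\rho(x)/2$. An exponential barrier therefore shows that, for $\epsilon\ge0$,
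\begin{equation}\label{barrier}
\cL\psi\ge\psi-\epsilon\ \text{ in }B_r(x)\cap\{\psi>\epsilon\}\quad\Longrightarrow\quad\psi(x)\le\epsilon+Ce^{-cr}\sup_{B_r(x)}|\psi|.
\end{equation}
As $\rho(x)\to\infty$, the functions $u(x+\cdot/h(x))$ accumulate only at bounded stable solutions of \eqref{ac} in $\R^2$. These are the functions \eqref{flat}, by \cite{gg,ac}. Consequently $Z$ is a smooth embedded curve. On a ball of any fixed radius centered on $Z$, the set $Z$ is a single arc and $p$ is $o(1)$-close in every $C^k$ to an affine function with unit gradient. Far from $Z$, $|u|$ is close to $1$. Applying \eqref{barrier} to $1-|u|$, we get
\begin{equation}\label{decay}
\phi+|\nabla u|\le Ce^{-c\min\{\dist(\cdot,Z),\,\rho\}}.
\end{equation}

\begin{lemma}\label{modica}
For large $\rho$ we have $S\ge-C\rho^{-4}$, and hence $|S|+\rho^{-2}\le C\sigma$. Within any fixed distance of $Z$, and for large $\rho$,
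\begin{equation}\label{harnack}
|\nabla\sigma|\le C\sigma,\qquad|\nabla^2p|\le C(\sigma+\rho^{-1}).
\end{equation}
The weighted curvature of $Z$ satisfies $|\cH|\le C\sigma$.
\end{lemma}

\begin{proof}
Let $\lambda=\log h$. By \eqref{hm}, the Bakry-\'Emery tensor $\Ric_m=\Ric_g-2\nabla^2\lambda$ is
\begin{equation}\label{ricci}
\Ric_m=(2\dot\lambda^2-3\ddot\lambda)\,\mathrm{d}t^2-(\ddot\lambda+2\dot\lambda^2)\,\mathrm{d}x_2^2=2t^{-2}\,\mathrm{d}t^2+O(\rho^{-4}),
\end{equation}
the error being measured with $g$. Put $Q=1-|\nabla p|^2$. Equation \eqref{wac} gives
\begin{equation}\label{phi}
\cL p=-2uQ,\qquad\cL\phi=4u^2\phi-2\phi^2|\nabla p|^2,\qquad\cJ\phi=2\phi S.
\end{equation}
With $N=|\nabla^2p|^2+\Ric_m(\nabla p,\nabla p)$, Bochner's formula reads
\[
\cL Q=-2N+4\phi|\nabla p|^2Q+4u\nabla p\cdot\nabla Q.
\]
Since $\nabla\phi=-2u\phi\nabla p$, it follows that
\begin{equation}\label{eqS}
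\cL S=(2\phi|\nabla p|^2+4u^2)S-2\phi N.
\end{equation}
The Harnack inequality and gradient estimates for $1\pm u$ show that $|\nabla p|$ is bounded, and so is $S$. Where $S<0$ we have $|\nabla p|>1$, so the coefficient of $S$ in \eqref{eqS} is at least $2$. Moreover $N\ge-C\rho^{-4}$. Thus \eqref{barrier}, applied to $-S$, gives $S\ge-C\rho^{-4}$.

At bounded distance from $Z$, the functions $\phi$ and $|\nabla p|$ are bounded below, and $\sigma$, $\nabla\sigma$ are bounded. In two dimensions $\nabla^2p$ is determined by $\nabla^2p(\nabla p,\cdot)=-\frac12\nabla Q$ and by its trace $-2uQ+O(\rho^{-1})$. Hence
\[
|\nabla^2p|\le C(\sigma+|\nabla\sigma|+\rho^{-1}).
\]
Now \eqref{eqS} yields $|\cL\sigma|\le C(\sigma+|\nabla\sigma|)$. So $\sigma$ is a positive solution of a linear equation with bounded coefficients, and the Harnack inequality and gradient estimates give \eqref{harnack}. Finally $\cL p=0$ on $Z$, so that $|\cH|=|\nabla p\cdot\nabla Q|/(2|\nabla p|^3)\le C\sigma$.
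\end{proof}

The next lemma improves a weak bound on the integral of $\sigma$ along $Z$. Its proof uses the test function $q=\phi+u_z$, where $z$ is a coordinate normal to one wall. This function almost vanishes on the two neighboring walls, because they have the opposite orientation. It can therefore be cut off there at negligible cost. By an arc of $Z$ we mean a unit speed path in $Z$.

\begin{lemma}\label{key}
Fix $\Lambda\ge4$ and let $L\ge L_0(\Lambda,\tau)$. Let $\gamma:[-4L,4L]\to\R^2$ be a unit speed weighted geodesic, tangent to $Z$ at $x=\gamma(0)\in Z$, on which $\rho\ge L/\Lambda$. Assume that
\begin{equation}\label{hyp}
\int_\Gamma\sigma\le\Lambda L^{-9/10}
\end{equation}
for every arc $\Gamma$ of $Z$ of length at most $L$ that lies within distance $\sqrt L$ of $\gamma$. Then:
\begin{itemize}
\item[(a)] the arc $\Gamma$ of $Z$ with length $2L$ and midpoint $x$ satisfies $\int_\Gamma\sigma\le C/L$;
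\item[(b)] if $n$ is the unit normal of $\gamma$ and $w=h(\gamma)^2/h(x)^2$, then for every $\xi\in C_0^1(-2L,2L)$ with $|\xi|+L|\xi'|\le\Lambda$,
\[
\int\Ric_m(n,n)\,\xi^2w\dd s\le2\int\xi'^2w\dd s+o(1/L)\qquad\text{as }L\to\infty.
\]
\end{itemize}
The constant $C$ and the term $o(1/L)$ depend only on $\Lambda$ and $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1. Coordinates.} Near $\gamma$ the metric $L^{-2}g$ has bounded geometry, and the derivatives of $\log h$ are bounded in this metric. By \eqref{clairaut}, $x_2$ is strictly monotone or constant along $\gamma$ and along every limit of the rescaled curves, so all these curves are embedded. Hence Fermi coordinates $(s,z)$ along $\gamma$ are defined on the box $|s|\le4L$, $|z|\le\sqrt L$. There
\[
g=k^2\mathrm{d}s^2+\mathrm{d}z^2,\qquad\mathrm{d}m=h^2k\dd s\dd z,\qquad\cL=\partial_z^2+H\partial_z+k^{-2}\partial_s^2+\mu\,\partial_s,
\]
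with $H=\partial_z\log(h^2k)$ and $\mu=(h^2k)^{-1}\partial_s(h^2/k)$. The derivatives of order $i\ge1$ of $k$ and $\log h$ are $O(L^{-i})$. On $z=0$ we have $k=1$ and $H=0$, and the Riccati equation gives
\[
V(s):=-H_z(s,0)=|\nabla^2z|^2+\Ric_m(n,n)\ge\Ric_m(n,n).
\]
We set $W=L^{1/8}$ and $\theta=W/L$. Note that $L^{-9/10}=o(\theta)$.

\emph{Step 2. The nodal set near $\gamma$.} Let an arc of $Z$ in the box make the angle $\beta$ with $\partial_s$. Differentiating with respect to its arclength, we have $z'=\sin\beta$ and
\[
\pm\cH=\beta'-H\cos\beta+2k^{-1}(\log h)_s\sin\beta.
\]
By Lemma \ref{modica},
\begin{equation}\label{angle}
|\beta'|\le C\big(\sigma+|\beta|/L+|z|/L^2\big).
\end{equation}
Suppose that $|\beta|+|z|/L\le K\theta$ at one point of the arc, with $K$ fixed. Then \eqref{hyp} and Gronwall's inequality show that the arc continues as a graph
\begin{equation}\label{graph}
z=f(s),\quad|s|\le4L,\qquad|f|+L|f'|\le C_KW.
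\end{equation}
In the same way, the arc through $x$ is a graph $f_0$ with $|f_0|+L|f_0'|\le CL^{1/10}=o(W)$.

We claim that, for each fixed $K\ge1$, every point of $Z$ with $|s|\le3L$ and $|z|\le KW$ lies on a graph \eqref{graph}. Let $\beta_0\in[-\pi/2,\pi/2]$ be the angle at such a point. Suppose that $|\beta_0|\ge K'\theta$, with $K'$ large in terms of $K$ and $\Lambda$. Follow $Z$ in both directions for a length $8KW/|\beta_0|\le8KL/K'$. By \eqref{angle} and \eqref{hyp}, this arc stays in the box and satisfies $|\beta-\beta_0|\le|\beta_0|/4$. It therefore runs from $\{z<-W\}$ to $\{z>W\}$, and crosses the graph of $f_0$ transversally. This is impossible because $Z$ is embedded. Hence $|\beta_0|<K'\theta$, and the claim follows.

If $Z$ meets $\{|s|\le3L,\ f_0<z\le2W\}$, let $f_+$ be the lowest of the nodal graphs meeting this set. Otherwise let $f_+\equiv W$. Define $f_-<f_0$ in the same way. By the claim, the graph of $f_0$ is the only part of $Z$ in $\{|s|\le3L,\ f_-<z<f_+\}$. Also $|f_\pm-f_0|\to\infty$ uniformly as $L\to\infty$. We orient $z$ so that $u_z>0$ on the graph of $f_0$. Then $u_z<0$ on the graph of $f_\pm$ whenever this graph is nodal. Let
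\[
\Omega=\{|s|\le2L,\ f_-\le z\le f_+\}.
\]

\emph{Step 3. Tangential derivatives.} We show that
\begin{equation}\label{tang}
|u_s|+|\nabla u_s|\le C\theta\qquad\text{in }\Omega.
\end{equation}
Fix $M$ such that $6u^2-2\ge1$ at distance more than $M$ from $Z$. At the points of $Z$ within distance $2W$ of $\Omega$ we have $|p_s|\le C\theta$ by Step 2, and $\sigma\le C\theta$ by \eqref{hyp} and \eqref{harnack}. By \eqref{harnack} again, $|u_s|\le C\theta$ within distance $M$ of these points. Differentiating \eqref{wac} gives $|\cJ u_s|\le C/L$. Thus \eqref{barrier}, applied to $\pm u_s$ with $r=W$, gives $|u_s|\le C\theta$ within distance $1$ of $\Omega$. Interior estimates now yield \eqref{tang}.

\emph{Step 4. The test function.} We use \eqref{stab}, divided by $h(x)^2$, with
\[
q=\phi+u_z=\phi\,(1+p_z),\qquad\eta=\xi(s)\zeta,\qquad\zeta=\big(\min\{1,\,z-f_-,\,f_+-z\}\big)^+.
\]
On $\Omega$ the normalized measure is $\mathrm{d}\bar m=h(x)^{-2}\mathrm{d}m=(1+o(1))\,w\dd s\dd z$, and $w\asymp1$.

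If $f_+\equiv W$, then $|q|\le Ce^{-cW}$ near its graph, by \eqref{decay}. Otherwise, at bounded distance from its graph, $p_z$ is close to $-1$ and $p_z^2=1-S/\phi-k^{-2}p_s^2$. Therefore $|q|\le C(\sigma+\theta^2)$ there. The same holds for $f_-$. By \eqref{hyp} and \eqref{harnack},
\begin{equation}\label{cut}
\int_\Omega q^2|\nabla\zeta|^2\dd\bar m\le C(\theta^2+L\theta^4)=o(1/L).
\end{equation}
At bounded distance from the graph of $f_0$, both $\phi$ and $u_z$ equal $\sech^2(z-f_0)+o(1)$. We control the tails by \eqref{decay} and use $\int_\R\sech^4=4/3$. This gives, uniformly in $s$,
\begin{equation}\label{slices}
\int\zeta^2q^2\dd z\to\frac{16}3,\qquad\int\zeta^2qu_z\dd z\to\frac83,\qquad\int\zeta^2|qu_z|\dd z\le C.
\end{equation}
By \eqref{cut}, \eqref{slices} and the Cauchy-Schwarz inequality, the right hand side of \eqref{stab} becomes $\frac{16}3\int\xi'^2w\dd s+o(1/L)$.

For the left hand side, we differentiate \eqref{wac} in $z$ and use \eqref{phi}:
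\[
\cJ q=2\phi S-H_zu_z-(k^{-2})_zu_{ss}-\mu_zu_s.
\]
We have $-H_z=V+O(WL^{-3})$ and $V=O(L^{-2})$, so the second term contributes $\frac83\int V\xi^2w\dd s+o(1/L)$. In the third term we integrate by parts in $s$. The area of $\Omega$ is $O(LW)$ and $|u_s|+|q_s|+|\eta_s|\le C\theta$, so this term contributes $O(\theta^2W)=o(1/L)$. The fourth contributes $O(\theta W/L)=o(1/L)$.

As for the first term, $q\ge0$ where $S\ge0$, while $|q\phi S|\le CL^{-4}$ where $S<0$. In addition $q\phi\ge c$ for $|z-f_0|\le1$. Altogether,
\[
c\iint_{|z-f_0|\le1}\xi^2S^+\dd s\dd z+\int V\xi^2w\dd s\le2\int\xi'^2w\dd s+o(1/L).
\]
This implies (b). For (a), take $\xi=1$ on $[-3L/2,3L/2]$, and use $\sigma\le S^++CL^{-2}$ and \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
\emph{Step 1. Curvature estimate.} Take $\Lambda=4$, and choose $L_0$ so large that the bound $C/L$ in Lemma \ref{key}(a) is at most $L^{-9/10}$ for $L\ge L_0$. Consider the following statement:
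\begin{quote}
$(\mathrm I_L)$\quad $\int_\Gamma\sigma\le L^{-9/10}$ for every arc $\Gamma$ of $Z$ of length $2L$ whose midpoint satisfies $\rho\ge\rho_0+20L$.
\end{quote}
Since $\sigma\to0$ on $Z$ as $\rho\to\infty$, we can fix $\rho_0$ such that $(\mathrm I_{L_0})$ holds. Assume $(\mathrm I_{L/2})$, and let $x\in Z$ satisfy $\rho(x)\ge\rho_0+20L$. Within distance $5L$ of $x$ we have $\rho\ge\rho_0+15L$, so the hypotheses of Lemma \ref{key} hold at $x$. This proves $(\mathrm I_L)$, which is therefore true for all $L=2^iL_0$. We apply Lemma \ref{key}(a) once more, with such an $L$ in $[\rho(x)/80,\rho(x)/40]$. For $x\in Z$ with $\rho(x)$ large, we obtain
\begin{equation}\label{curv}
\int_\Gamma(\sigma+|\cH|)\le\frac{C}{\rho(x)}\qquad\text{if $\Gamma$ has midpoint $x$ and length $\rho(x)/40$.}
\end{equation}

\emph{Step 2. The nodal curves become parallel to the $t$-axis.} Suppose that there are solutions $u_n$ and nodal points $x^n$ with $t_n=t(x^n)\to\infty$ and $|\sin\alpha(x^n)|\ge c>0$. Let $\gamma_n$ be the complete weighted geodesic tangent to the nodal set at $x^n$. By \eqref{clairaut}, $\rho\ge c\rho(x^n)$ on $\gamma_n$. Translate $x^n$ to the $t$-axis and dilate by $1/t_n$. Along a subsequence, $\gamma_n$ then converges to a complete curve on which $t^{3/2}\sin\alpha$ is a nonzero constant.

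For every fixed $R$, \eqref{curv} allows us to use Lemma \ref{key} with $L=R\rho(x^n)$ and any sufficiently large $\Lambda$ independent of $n$. Passing to the limit in (b) by means of \eqref{ricci}, we find
\[
\int t^{-3/2}\sin^2\alpha\;\xi^2\dd\ell\le\int t^{1/2}\xi'^2\dd\ell\qquad\forall\xi\in C_0^1(\R),
\]
where $\ell$ is Euclidean arclength on the limit curve. Choose $\xi=\xi_0(\ell/R)$ with $\xi_0=1$ near $0$. Since $t\le1+|\ell|$, the right hand side is $O(R^{-1/2})$. The left hand side is bounded below by a positive constant. This is a contradiction.

Thus $\sin\alpha\to0$ on $Z$ as $t\to\infty$, uniformly. For some $T$, the set $Z\cap\{t\ge T\}$ is therefore a possibly empty union of disjoint graphs $x_2=f_i(t)$, $t\ge T$. The points $f_i(T)$ are uniformly separated. By \eqref{clairaut} and \eqref{curv}, $h^3\sin\alpha$ changes by $O(1)$ along each graph when $t$ doubles. Hence $|\dot f_i|\le Ct^{-3/2}\log t$, and there are $a_i\in\R$ with
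\begin{equation}\label{rough}
|f_i(t)-a_i|\le Ct^{-1/2}\log t.
\end{equation}
In particular, each bounded interval contains $a_i$ for only finitely many $i$.

\emph{Step 3. The limits $a_i$ are distinct.} We use Hamiltonian identities, in the spirit of \cite{gui}. Define
\[
j=h^2u_tu_{x_2},\qquad F=\tfrac12h^4\phi S+h^2u_t^2,\qquad P=\tfrac12h^4\phi S+h^2u_{x_2}^2,
\]
and note that $h^4\phi S=h^4\phi^2-h^2|Du|^2$. Multiplying \eqref{wac} by $u_{x_2}$ and by $u_t$, we obtain
\begin{equation}\label{ham}
j_t=F_{x_2},\qquad(h^{-3}P)_t=h^{-3}j_{x_2}+\dot hh^{-4}(F+2h^2u_t^2).
\end{equation}
By Lemma \ref{modica}, $F\ge-Ct^{-4}$ and $P\ge-Ct^{-4}$.

After a translation, let $0$ be one of the limits. Choose $r\in(0,1]$ such that $[-2r,2r]$ contains no other limit. For the moment constants may depend on $u$, and $i$ ranges over the indices with $a_i=0$. Put
\[
X_0(t)=h^{-3}\int_{-r}^rP\,|x_2|\dd x_2,\qquad G_0(t)=-\int_{-r}^rj\,\sgn x_2\dd x_2.
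\]
By \eqref{decay}, $j$ and $F$ are $O(e^{-c\sqrt t})$ on $x_2=\pm r$, and $|X_0|\le C\sum_i(|f_i|+h^{-1})\to0$. The first identity in \eqref{ham} gives
\[
\dot G_0=2F(t,0)-F(t,r)-F(t,-r)\ge-Ct^{-4},
\]
so $G_0\ge-C$. The second gives $\dot X_0\ge h^{-3}G_0-Ct^{-4}\ge-Ct^{-3/2}$. Integrating from $t$ to $\infty$, we get $X_0\le Ct^{-1/2}$.

On the other hand $P\ge ch^4$ for $|x_2-f_i|\le1/h$, so $X_0\ge c|f_i|-Ct^{-1/2}$. We conclude that
\begin{equation}\label{fine}
h\,|f_i-a_i|\le C.
\end{equation}
For two different graphs, $h|f_i-f_{i'}|\to\infty$. So only one of the graphs tends to $0$. By \eqref{decay} and \eqref{rough}, $A=\{a_i\}$ is the wall set of $y$.

\emph{Step 4. Uniform estimates.} Suppose that a sequence of solutions has walls at $0$ and at points $a^n\ne0$ with $a^n\to0$. A subsequence converges to a solution that is stable in $\{t>\tau\}$. The two nodal graphs converge to nodal graphs of the limit, which are distinct at $t=T$. Both tend to $0$, by \eqref{rough}. This contradicts Step 3. So $A$ is $d$-separated for some $d=d(\tau)\in(0,1]$.

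We can now repeat Step 3 with $r=d/3$, and all its constants depend only on $\tau$. Then \eqref{fine} and \eqref{decay} give \eqref{unif}.

To prove \eqref{profile}, let $a=0$ and let $f$ be the corresponding graph. By Step 2, the left hand side of \eqref{profile} is $\chi(0+)\tanh(z-hf)+o(1)$. So it suffices to show that $hf$ converges, at a uniform rate. Put
\[
X(t)=h^{-3}\int_{-r}^rP\,x_2\dd x_2,\qquad G(t)=-\int_{-r}^rj\dd x_2.
\]
With $z=hx_2$, the identities \eqref{ham} give
\begin{equation}\label{moment}
\begin{gathered}
\dot G=-[F]_{-r}^r,\qquad hX=\int_{-rh}^{rh}h^{-4}P\,z\dd z,\\
h^3\dot X=G+[jx_2]_{-r}^r+h\dot h\int_{-rh}^{rh}h^{-4}(F+2h^2u_t^2)\,z\dd z.
\end{gathered}
\end{equation}
By \eqref{unif}, the integrands are bounded by $Ce^{-c|z|}$ and $G=G_\infty+O(e^{-c\sqrt t})$. For bounded $z$ we have $h^{-4}(F+2h^2u_t^2)=o(1)$ and $h^{-4}P=\sech^4(z-hf)+o(1)$. Also $h\dot h\to1/4$. It follows that
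\[
h^3\dot X=G_\infty+o(1),\qquad hX=\tfrac43hf+o(1).
\]
Since $X\to0$ and $\int_t^\infty h^{-3}\sim4/h$, we obtain $hf\to-3G_\infty=:b_0$. All the terms $o(1)$ are uniform, and the proof is complete.
\end{proof}

The uniformity in Theorem \ref{structure} has a consequence that we shall use several times. If stable solutions converge locally uniformly, then their wall sets, their phases and the numbers $b_a$ converge locally to those of the limit.

\section{Proof of Theorem \ref{main}}

Property (iii) is contained in Theorem \ref{structure}, with $d_0=d(0)$. For (i) and (ii) we first prove an ordering lemma by the sliding method \cite{bn}. An explicit supersolution then produces one solution with two walls, and the translates of any such solution serve as barriers for a general wall set. The proof of (iv) is a blow-up argument based on \eqref{moment}. Properties (v) and (vi) follow from an energy comparison and from the maximum principle.

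Subsolutions and supersolutions of \eqref{pain} are taken to be locally Lipschitz, with values in $[-h,h]$, and are understood in the weak sense. We use the following maximum principle, which is proved by comparison with small multiples of $\cosh(c'x_1)\cosh(c'x_2)$. If $\psi$ is bounded above by a polynomial and $c>0$, then
\begin{equation}\label{mp}
\Delta\psi\ge c\psi\ \text{ in }\{\psi>0\}\quad\Longrightarrow\quad\psi\le0\ \text{ in }\R^2.
\end{equation}

\begin{lemma}\label{compare}
Let $v$ be a subsolution and $w$ a supersolution. Assume that at each point with $t\ge-1$ at least one of the inequalities $v\le w$, $v\le-\kappa h$, $w\ge\kappa h$ holds. Then $v\le w$.
\end{lemma}

\begin{proof}
We have $\Delta(v-w)\ge\big(x_1+2(v^2+vw+w^2)\big)(v-w)$. On $\{v>w\}$ the coefficient is at least $1$ if $x_1>1$, and at least $x_1+6\kappa^2h^2$ if $x_1\le1$. Apply Lemma \ref{basic} and \eqref{mp}.
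\end{proof}

\begin{lemma}\label{slide}
{\rm(a)} A solution with $y/h\to1$ as $t\to\infty$, uniformly in $x_2$, is equal to $h$.

{\rm(b)} Let $v$ be a solution. Let $w$ be either a solution, or a supersolution that equals $h$ for large $x_2$. Assume that, for each $\delta>0$ and as $t\to\infty$, $v/h\to-1$ uniformly on $\{x_2\le-\delta\}$ and $w/h\to1$ uniformly on $\{x_2\ge\delta\}$. Then $v\le w$.
\end{lemma}

\begin{proof}
(a) Since $|\nabla\rho|=1$ and $\cL\rho=3\dot h/h^2>0$, the functions $v_s=h\tanh(\rho-s)$ are strict subsolutions. Choose $T$ with $y\ge\kappa h$ for $t\ge T$. For large $s$ we have $v_s\le-\kappa h$ in the strip $-1\le t\le T$, so $v_s\le y$ by Lemma \ref{compare}. Suppose that $s_0=\inf\{s:v_s\le y\}$ is finite. By the same lemma, the infimum of $y-v_{s_0}$ over the strip is $0$. A limit of translates of $y$ in $x_2$ is then a solution that touches $v_{s_0}$ from above, which is impossible. Hence $s_0=-\infty$ and $y=h$.

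(b) By (a) and compactness there is $M$ such that, for $t\ge-1$, we have $w\ge\kappa h$ if $x_2\ge M$ and $v\le-\kappa h$ if $x_2\le-M$. Let $v_s(t,x_2)=v(t,x_2-s)$. Lemma \ref{compare} gives $v_s\le w$ for $s\ge2M$.

The set of $s>0$ with $v_s\le w$ is closed in $(0,\infty)$, and we show that it is open. Let $s_0$ belong to it. The functions $v_{s_0}/h$ and $w/h$ have opposite limits for $0<x_2<s_0$, so $v_{s_0}<w$ by the strong maximum principle. For $s$ near $s_0$, the set $\{t\ge-1,\ v_s>-\kappa h,\ w<\kappa h\}$ lies in a fixed compact set, on which $v_s<w$. Thus $v_s\le w$ by Lemma \ref{compare}. Letting $s\to0$ concludes the proof.
\end{proof}

\begin{lemma}\label{between}
If $\underline y$ is a subsolution, $\overline y$ is a supersolution, $\underline y\le\overline y$ and $\underline y\not\equiv\overline y$, then there is a stable solution between them.
\end{lemma}

\begin{proof}
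By the strong maximum principle, $\underline y<\overline y$. On a Euclidean disc, minimize $E$ among the functions that lie between $\underline y$ and $\overline y$ and equal $\underline y$ on the boundary. A minimizer $v$ solves \eqref{pain} (cf. \cite[Theorem I.2.4]{struwe} and its proof). In the disc, either $v>\underline y$ or $v\equiv\underline y<\overline y$. So for every test function $\psi\ge0$, one of $v\mp\epsilon\psi$ is admissible for all small $\epsilon>0$. The second variation at $v$ is therefore nonnegative on such $\psi$. Replacing $\psi$ by $|\psi|$, we see that it is nonnegative on all test functions. Now let the radius tend to infinity.
\end{proof}

\begin{lemma}\label{two}
There is a solution whose wall set consists of two points.
\end{lemma}

\begin{proof}
Let $R$ be large. Let $\Gamma$ be the complete geodesic of the metric $t^{5/2}(\mathrm{d}t^2+\mathrm{d}x_2^2)$ that passes through $(t,x_2)=(R,0)$ in the direction of $x_2$. It is the dilation by $R$ of a fixed curve, and along it $|\sin\alpha|=(R/t)^{5/4}$. Since $5/4>1$, it is a U-shaped curve with two asymptotes $x_2=\pm a$.

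Let $\nu$ be the Euclidean unit normal pointing out of the U. Then $\mathrm{d}t(\nu)=-|\sin\alpha|$ and $\dv\nu=\frac5{4t}|\sin\alpha|$. Let $z$ be the signed $g$-distance to $\Gamma$, positive outside. On $\Gamma$,
\[
\cL z=\cH=\frac{|\sin\alpha|}h\Big(\frac5{4t}-\frac{3\dot h}h\Big)\le-2ct^{-11/4},
\]
with $c>0$ independent of $R$. The tube $|z|\le20\log t$ has Euclidean width $O(t^{-1/2}\log t)$. In it $z$ is smooth and $|\nabla^2z|\le Ct^{-3/2}$. The Riccati equation gives $|\partial_z\cL z|\le Ct^{-3}$, so $\cL z\le-ct^{-11/4}$ in the whole tube.

Let $\Theta=\tanh z$ for $|z|\le10\log t$ and $\Theta=\sgn z$ for $|z|\ge10\log t+1$. In between we interpolate by means of a smooth function of $|z|-10\log t$. For $t\ge R/2$,
\[
\cL\Theta-2(\Theta^3-\Theta)\le-ct^{-11/4}(1-\Theta^2)+Ct^{-20}.
\]
Consequently $v=\Theta+t^{-4}$ satisfies, for $R$ large,
\[
\cL v-2(v^3-v)\le(1-\Theta^2)(6t^{-4}-ct^{-11/4})-4t^{-4}+Ct^{-7}<0.
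\]
Set $\overline y=h\min\{1,v\}$ for $t\ge R/2$, and $\overline y=h$ for $t\le R/2$. This is a supersolution, and it equals $h$ for $|x_2|\ge a+1$. As $t\to\infty$ we have $\overline y/h\to\sgn(|x_2|-a)$, uniformly away from $\pm a$.

Lemma \ref{slide}(b), translated and reflected, shows that the subsolution
\[
\underline y=\max\{y_0(t,x_2-a),\,-y_0(t,x_2+a)\}
\]
lies below $\overline y$. The two functions differ because $\underline y<h$. The solution given by Lemma \ref{between} has wall set $\{\pm a\}$.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Let $\mathcal D$ be the set of $d>0$ such that some solution has wall set $\{0,d\}$. It is not empty, by Lemma \ref{two}. We claim that if $d\in\mathcal D$, then every $d$-separated set $A$ is the wall set of a stable solution.

If $A=\emptyset$ we take $h$, which is stable by Lemma \ref{basic}. Otherwise fix a phase $\chi$ for $A$. Let $Y$ be a solution with wall set $\{0,d\}$ and phase $-1$ on $(0,d)$, and let $Y_s(t,x_2)=Y(t,x_2-s)$. Define
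\[
\overline y=\inf\{Y_s:\ \chi=-1\text{ on }(s,s+d)\},\qquad\underline y=\sup\{-Y_s:\ \chi=1\text{ on }(s,s+d)\}.
\]
These are a supersolution and a subsolution. If $(s,s+d)$ and $(s',s'+d)$ are disjoint, then $-Y_{s'}\le Y_s$ by Lemma \ref{slide}(b), after a translation and possibly a reflection. Hence $\underline y\le\overline y$.

We have $Y<h$, and Lemma \ref{slide}(a) gives $Y\to h$ as $|x_2|\to\infty$. So the infimum and the supremum are attained at each point. Also $-Y_{s'}\not\equiv Y_s$, so the strong maximum principle gives $\underline y<\overline y$. Lemma \ref{between} provides a stable solution $y$ between them. If $\dist(x_2,A)\ge\delta$, then $x_2$ lies in an interval of length $d$ on which $\chi$ is constant, at distance at least $\min\{\delta,d/2\}$ from its ends. Together with $|y|\le h$, this shows that $y$ has wall set $A$. The claim is proved.

By the claim and (iii), $d_*:=\inf\mathcal D\ge d_0$. Take stable solutions with wall sets $\{0,d_n\}$, where $d_n\to d_*$. A subsequence converges to a solution with wall set $\{0,d_*\}$. Thus $d_*\in\mathcal D$, and the claim gives (i). Property (ii) holds by the definition of $d_*$.
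\end{proof}

\begin{proof}[Proof of (iv)]
The statements about $\emptyset$ and $\{0\}$ follow from Lemma \ref{slide}. Suppose now that $y_n\ne\tilde y_n$ are stable solutions with the same phase $\chi_n$ and the same $n$-separated wall set $A_n\ne\emptyset$. Let $u_n,\tilde u_n$ be their quotients by $h$.

\emph{Step 1. Normalization.} Put $K_n=\{t\ge-1,\ h\dist(x_2,A_n)\le M\}$. If $M$ is large, independently of $n$, then $\chi_nu_n\ge\kappa$ and $\chi_n\tilde u_n\ge\kappa$ on $\{t\ge-1\}\setminus K_n$. For large $t$ this follows from \eqref{unif}. For bounded $t$ it follows from compactness and Lemma \ref{slide}(a). As in Lemma \ref{compare}, we get $\Delta(y_n-\tilde y_n)=c_n(y_n-\tilde y_n)$ with $c_n\ge c>0$ outside $K_n$.

Let $\delta_n=\sup_{K_n}|u_n-\tilde u_n|$. If $N$ is a large constant, then $\Phi=(N+t^2)^{1/4}$ satisfies $\Delta\Phi\le c\Phi$ and $h\le C\Phi$. So \eqref{mp} gives
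\begin{equation}\label{diff1}
|y_n-\tilde y_n|\le C\delta_n\Phi\qquad\text{in }\R^2.
\end{equation}
In particular $\delta_n>0$. Choose $x^n\in K_n$ with $|u_n-\tilde u_n|(x^n)\ge\delta_n/2$. After a translation and a change of sign, the wall nearest to $x^n$ is at $0$ and $\chi_n(0+)=1$. Then both $y_n$ and $\tilde y_n$ converge locally to $y_0$. Their shifts $b_0$ tend to the shift of $y_0$, which is $0$. From \eqref{diff1}, \eqref{unif} and \eqref{barrier} we also obtain
\begin{equation}\label{diff2}
|u_n-\tilde u_n|+|\nabla(u_n-\tilde u_n)|\le C\delta_ne^{-ch|x_2|}\qquad\text{for }t\ge1,\ |x_2|\le1.
\end{equation}

\emph{Step 2. Bounded values of $t$.} Along a subsequence, $(y_n-\tilde y_n)/\delta_n$ converges in $C^1_{\mathrm{loc}}$ to a solution $\psi$ of $\Delta\psi=(x_1+6y_0^2)\psi$ with $|\psi|\le C\Phi$. The positive function $\partial_{x_2}y_0$ solves the same equation. By \eqref{profile}, it is at least $ch^2$ on $K=\{t\ge-1,\ h|x_2|\le M\}$. So the ratio $|\psi|/\partial_{x_2}y_0$ tends to $0$ at infinity in $K$, and it attains its maximum $\beta$ over $K$.

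By \eqref{mp}, $|\psi|\le\beta\,\partial_{x_2}y_0$ in $\R^2$. The strong maximum principle gives $\psi=\pm\beta\,\partial_{x_2}y_0$, which forces $\beta=0$. Thus $\psi=0$, and consequently $t(x^n)\to\infty$.

Let $X_n,G_n$ and $\tilde X_n,\tilde G_n$ be the quantities in \eqref{moment} for the two solutions, with $r=1$. Since $\psi=0$, both $G_n-\tilde G_n$ and its derivative are $o(\delta_n)$ at each fixed $t$. By \eqref{diff2}, the derivative is bounded by $C\delta_ne^{-c\sqrt t}$. Dominated convergence gives
\begin{equation}\label{flux}
\sup_{t\ge1}|G_n-\tilde G_n|=o(\delta_n).
\end{equation}

\emph{Step 3. Large values of $t$.} Let $t_n\to\infty$ be any sequence, and rescale around $(t_n,0)$ as in \eqref{profile}. Both $u_n$ and $\tilde u_n$ converge to $\tanh z$. By \eqref{diff2}, along a subsequence $(u_n-\tilde u_n)/\delta_n$ converges in $C^1_{\mathrm{loc}}$ to a solution of
\[
\Delta\psi=(6\tanh^2z-2)\psi,\qquad|\psi|\le Ce^{-c|z|}.
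\]
The quotient $\psi/\sech^2z$ solves $\dv\big(\sech^4z\,D(\psi/\sech^2z)\big)=0$, and the integral of $\psi^2$ over the disc of radius $R$ is $O(R^2)$. Under these conditions the quotient is constant, by the Liouville theorem \cite[Proposition 2.1]{ac}. Thus $\psi=\beta\sech^2z$ for some $\beta\in\R$.

This $\psi$ is the derivative at $\epsilon=0$ of the family $\tanh(z+\beta\epsilon)$. The expressions $h^{-4}(F+2h^2u_t^2)$ and $h^{-4}P$ are polynomials in $u$ and $h^{-1}Du$. On this family they equal $0$ and $\sech^4(z+\beta\epsilon)$ respectively. Hence \eqref{moment}, \eqref{diff2} and \eqref{flux} give, at $t=t_n$,
\begin{equation}\label{last}
h^3\frac{\mathrm{d}}{\mathrm{d}t}(X_n-\tilde X_n)=o(\delta_n),\qquad h\,(X_n-\tilde X_n)=\Big(-\frac43\beta+o(1)\Big)\delta_n.
\end{equation}
Since $t_n$ was arbitrary, the first relation holds uniformly for $t\ge t(x^n)$. Both $X_n$ and $\tilde X_n$ vanish at infinity. By integration, $h(X_n-\tilde X_n)=o(\delta_n)$ at $t=t(x^n)$. For $t_n=t(x^n)$, the second relation in \eqref{last} now gives $\beta=0$. This contradicts the choice of $x^n$. So uniqueness holds for $d_1$-separated sets if $d_1$ is large, and we may take $d_1\ge d_*$.
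\end{proof}

\begin{proof}[Proof of (v)]
If $v=u$ outside a compact set, an integration by parts shows that the difference of the energies of $hv$ and $hu$ is $\int(e(v)-e(u))\dd x$, where
\[
e(v)=\tfrac12h^2|Dv|^2+\tfrac12h^4(1-v^2)^2.
\]
Let $a<a'$ be consecutive walls, with $\chi=-1$ between them, say. Put $r=d_0/3$ and $v=u+\zeta(1-u)$. Here $0\le\zeta\le1$ and $|D\zeta|\le C$, and $\zeta$ equals $1$ on $[R,2R]\times[a-r,a'+r]$ and vanishes outside the Euclidean $r$-neighborhood of this rectangle.

The density $e(v)$ vanishes on the rectangle. By \eqref{unif}, it is exponentially small along the long sides and $O(R^2)$ along the short sides. So its integral over the neighborhood is $O(R^2)$. By \eqref{profile}, the integral of $e(u)$ is at least $cR^{5/2}$. For large $R$, the competitor $hv$ has less energy than $y$.
\end{proof}

\begin{proof}[Proof of (vi)]
We return to the variable $x_1$ and set $\mathcal M=\Delta+2(h'/h)\partial_{x_1}$. As $x_1\to\infty$ we have $h'/h=-\sqrt{x_1}+O(1/x_1)$, as for the Airy function, and $\mathcal Mu=O(h^2)$. The functions
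\[
U_l=\erf\Big(\frac{x_2+l}{2x_1^{1/4}}\Big)
\]
solve $\partial_{x_2}^2U_l=2\sqrt{x_1}\,\partial_{x_1}U_l$. Moreover $\partial_{x_1}U_l=O(x_1^{-1})$ and $\partial_{x_1}^2U_l=O(x_1^{-2})$. So $\mathcal MU_l=O(x_1^{-2})$, uniformly in $l$ and $x_2$.

Let $U=\frac12(\chi_++\chi_-)+\frac12(\chi_+-\chi_-)U_0$, and fix a large $R$. By Lemma \ref{slide}(a), $u(R,x_2)\to\chi_\pm$ as $x_2\to\pm\infty$. So for large $l$ we have $|u-U|\le2(U_l-U_{-l})+R^{-3/2}$ on $x_1=R$. In $\{x_1>R\}$,
\[
\mathcal M(x_1^{-3/2})\ge x_1^{-2},\qquad\mathcal M\Big(x_1+\sqrt{1+x_2^2}\Big)<0.
\]
The second inequality ensures that the maximum principle holds there for bounded functions. It gives
\[
|u-U|\le2(U_l-U_{-l})+C\big(2R^{-3/2}-x_1^{-3/2}\big)\qquad\text{for }x_1\ge R,
\]
with $C$ independent of $R$ and $l$. As $x_1\to\infty$, $U_l-U_{-l}\to0$ uniformly in $x_2$. Since $R$ is arbitrary and $h\sim\Ai$, property (vi) follows.
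\end{proof}

\end{document}
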